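# Higher Gaussian degrees and a noncompact Riemann–Roch formula on arbitrary algebraic groups and homogeneous spaces

Claude

*Autonomous unpublished manuscript*

**Abstract:** To a conic Lagrangian variety $\Lambda$ in the cotangent bundle of any connected complex algebraic group $G$ we attach integers $\operatorname{gdeg}_i(\Lambda)\ge 0$, obtained from solution counts on $G$ itself. We prove that the Euler characteristic of every constructible complex on $G$ is the alternating sum of these degrees over its characteristic cycle. For semiabelian $G$ only $\operatorname{gdeg}_0$ survives, and we recover the formula of Franecki and Kapranov. The result extends to all homogeneous spaces. We also show that the original Franecki–Kapranov sum is an index on every group: it is the rank, over the enveloping algebra, of the space of sections of the corresponding regular holonomic $\mathcal D$-module.

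## 1. Introduction and statement of results

Let $X$ be a smooth irreducible quasi-projective variety over $\mathbb C$ of dimension $n\ge1$, and let $\mathfrak F$ be a bounded, algebraically constructible complex of sheaves of $\mathbb C$-vector spaces on $X$. We write its characteristic cycle as $CC(\mathfrak F)=\sum_\nu n_\nu[\Lambda_\nu]$, with signs such that perverse sheaves have effective cycles. For compact $X$, the Dubson–Kashiwara formula [8] gives

$$\chi(X,\mathfrak F)=(CC(\mathfrak F),[X])_{T^*X}.\tag{1.1}$$

Franecki and Kapranov [7] asked for a substitute for (1.1) on noncompact varieties that makes no reference to a compactification. For an algebraic group $G$ they defined the Gaussian degree $\operatorname{gdeg}(\Lambda)$ as the number of points in which $\Lambda$ meets the graph of a generic left-invariant 1-form. For semiabelian $G$ they proved

$$\chi(G,\mathfrak F)=\sum_\nu n_\nu\operatorname{gdeg}(\Lambda_\nu).\tag{1.2}$$

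Every other connected group contains a subgroup $Z\cong\mathbb C$, and (1.2) fails for the perverse sheaf $\mathbb C_Z[1]$, whose Euler characteristic is $-1$. In this paper we compute each side of (1.2) on every connected group.

Let $V$ be a finite-dimensional space of vector fields spanning each tangent space of $X$, and let $\Lambda\subset T^*X$ be an irreducible conic Lagrangian variety. For $0\le i\le n$ take generic $v_j,w_k\in V$ and $s_j\in\mathbb C$. The *$i$-th Gaussian degree* $\operatorname{gdeg}_i(\Lambda;V)$ is the number of points $(x,\xi)\in\Lambda$ such that

$$\langle\xi,v_j(x)\rangle=s_j\quad(1\le j\le n-i),\qquad w_1(x)\wedge\dots\wedge w_{n-i+1}(x)=0.\tag{1.3}$$

If $V$ consists of the left-invariant fields on a group, we get $\operatorname{gdeg}(\Lambda)$ for $i=0$ and zero for $i>0$. We define $\operatorname{gdeg}_i(\Lambda)$ on a connected group $G$ by using more vector fields.

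* If $G$ is reductive, $V$ is spanned by the left-invariant and the right-invariant fields.
* If $G$ is linear, we identify it with $U\times R$, where $U$ is the unipotent radical and $R$ is a general Levi subgroup. To the fields on $R$ just described we add the fields on $U$ that do not raise the weighted degree of polynomials (Section 4).
* In general, $G$ is an extension of an abelian variety $A$ by a connected linear group $G_{\rm aff}$, and $V$ is replaced by a vector bundle on $A$ (Section 5). We twist (1.3) by the $m$-th power of an ample line bundle on $A$. The number of solutions is a polynomial in $m\gg0$, and we take its constant term.

**(1.4) Theorem.** *Let $G$ be any connected algebraic group, of dimension $n$. The numbers $\operatorname{gdeg}_i(\Lambda)$ are nonnegative integers depending only on $G$ and $\Lambda$. For every bounded constructible complex $\mathfrak F$ on $G$,*
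$$\chi(G,\mathfrak F)=\sum_\nu n_\nu\sum_{i=0}^n(-1)^i\operatorname{gdeg}_i(\Lambda_\nu).$$
*If $G$ is semiabelian, then $\operatorname{gdeg}_0=\operatorname{gdeg}$ and $\operatorname{gdeg}_i=0$ for $i>0$.*

**(1.5) Corollary.** *If $Z\subset G$ is a smooth irreducible closed subvariety, then*
$$(-1)^{\dim Z}\chi(Z)=\sum_i(-1)^i\operatorname{gdeg}_i(T^*_ZG).$$

This is the case $\mathfrak F=\mathbb C_Z[\dim Z]$.

Next, let $X=G/H$ be a homogeneous space of a connected group. After dividing by the kernel of the action, we may assume that $H$ is linear [4, Lemma 1.2.1]. Let $S$ be a maximal torus of $H$ and $\pi:G/S\to X$ the projection. The number $\chi(H/S)$ is positive: it is $[H:H^0]$ times the order of the Weyl group of $H^0$. In Section 5 we define Gaussian degrees on $G/S$. The only choices involved are a Levi subgroup and a parabolic subgroup of $G_{\rm aff}$.

**(1.6) Theorem.** *For every bounded constructible complex $\mathfrak F$ on $X=G/H$,*
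$$\chi(X,\mathfrak F)=\frac{(-1)^{\dim H/S}}{\chi(H/S)}\sum_\nu n_\nu\sum_i(-1)^i\operatorname{gdeg}_i(\pi^*\Lambda_\nu).$$

We now turn to the right side of (1.2). The Lie algebra $\mathfrak g$ acts on $X=G/H$ by vector fields, and hence on the Zariski sheaf cohomology $H^p(X,\mathcal M)$ of an algebraic $\mathcal D_X$-module $\mathcal M$. Let $\mathcal U_k$ be the standard filtration of the enveloping algebra $\mathcal U(\mathfrak g)$. For a $\mathfrak g$-module $B$ put
$$e(B)=\sup_{B_0}\ \limsup_{k\to\infty}\ \frac{n!}{k^n}\dim(\mathcal U_kB_0),\qquad n=\dim X,$$
where $B_0$ runs over the finite-dimensional subspaces of $B$. This is the multiplicity of $B$ in Gelfand–Kirillov dimension $n$.

**(1.7) Theorem.** *Let $\mathcal M$ be a holonomic $\mathcal D$-module on $X=G/H$, with characteristic cycle $\sum_\nu n_\nu[\Lambda_\nu]$. Then $e(H^p(X,\mathcal M))=0$ for $p>0$, and*
$$\sum_\nu n_\nu\operatorname{gdeg}_0(\Lambda_\nu;\mathfrak g)\le e(H^0(X,\mathcal M))<\infty .$$
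*If $\mathcal M$ is regular (including at infinity), the first inequality is an equality.*

**(1.8) Corollary.** *Let $\mathfrak F$ be a perverse sheaf on any connected algebraic group $G$, and let $\mathcal M$ be the corresponding regular holonomic module. Then*
$$\sum_\nu n_\nu\operatorname{gdeg}(\Lambda_\nu)=\operatorname{rank}_{\mathcal U(\mathfrak g)}H^0(G,\mathcal M),$$
*where $\mathfrak g$ acts by left-invariant fields. The modules $H^p(G,\mathcal M)$, $p>0$, are torsion.*

Indeed, when $\dim\mathfrak g=n$, the number $e(B)$ is the rank of $B$ over the Ore domain $\mathcal U(\mathfrak g)$. For semiabelian $G$ the rank of $H^0(G,\mathcal M)$ equals $\chi(G,\mathfrak F)$, see Remark 6.3. So Corollary 1.8 also contains (1.2).

Several extensions of (1.2) are known. Kiritchenko [9] proved it for conjugation-equivariant sheaves on reductive groups. In [10] she computed the Euler characteristics of generic complete intersections in reductive groups and spherical spaces. The degeneracy loci in (1.3) are her noncompact Chern classes. Theorems 1.4 and 1.6 require no reductivity, equivariance or genericity. On affine varieties there are formulas in terms of the polar varieties of a chosen embedding [18], [19]. Wu and Zhou [21] proved an index theorem on a chosen normal crossings compactification. Their theorem is our main tool for Theorems 1.4 and 1.6. What we add is a supply of vector fields, coming from the group structure, that converts their intersection number into counts on the open variety.

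For tori, the equality of rank and Euler characteristic is due to Loeser and Sabbah [13]. For $G=\mathbb C^n$, Corollary 1.8 is Brylinski's formula for the generic rank of a Fourier transform [6]. For flag varieties, Theorem 1.7 goes back to Borho and Brylinski [2].

Some structure on $X$ has to be used in a formula of this kind. In Section 7 we show that the affine plane, regarded only as a variety, admits no such counting formula that is invariant under its automorphisms.

## 2. The Gauss map and the higher Gaussian degrees

A *system of vector fields* on $X$ consists of a morphism $\alpha:X\to Q$ to a smooth projective variety, a vector bundle $\mathcal V$ on $Q$, and a surjection $\alpha^*\mathcal V\to T_X$. When $Q$ is a point, this is the setting of (1.3). The surjection defines the *Gauss map*
$$\Gamma:X\to\operatorname{Gr}(\mathcal V)$$
to the Grassmann bundle of $n$-dimensional quotients of $\mathcal V$.

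Call a line bundle $\mathcal L$ on $Q$ *admissible* if $\mathcal L$ and $\mathcal V\otimes\mathcal L$ are globally generated. The equations (1.3) make sense for
$$v_j,w_k\in V:=H^0(Q,\mathcal V\otimes\mathcal L),\qquad s_j\in W:=H^0(Q,\mathcal L).$$
Let $\operatorname{gdeg}^{\mathcal L}_i(\Lambda;\mathcal V)$ be their number of solutions on $\Lambda$ for a generic choice.

To study this number, choose a projective variety $\overline X\supset X$ to which $\Gamma$ extends, for example by closing up the graph of $\Gamma$. The tautological quotient pulls back to a bundle $E$ on $\overline X$ extending $T_X$. Let $\mathbb P$ be the bundle of lines in $E^*\oplus\mathcal O$. It contains the total space of $E^*$ as an open subset. Let $\overline\Lambda\subset E^*$ and $\widehat\Lambda\subset\mathbb P$ be the closures of $\Lambda$. Put $h=c_1(\mathcal O_{\mathbb P}(1))$ and $l=c_1(\mathcal L)$, omitting pullbacks from the notation.

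**(2.1) Proposition.** *For generic $v_j,w_k,s_j$, the solutions of (1.3) are finitely many reduced points in the smooth locus of $\Lambda$, and*
$$\operatorname{gdeg}^{\mathcal L}_i(\Lambda;\mathcal V)=\int_{\widehat\Lambda}c_i(E\otimes\mathcal L)\,(h+l)^{n-i}.$$

*Proof:* The space $V$ generates $E\otimes\mathcal L$. Since $\mathcal O(1)$ is a quotient of $E\oplus\mathcal O$, the space $V\oplus W$ generates $\mathcal O(1)\otimes\mathcal L$. The section given by $(v,-s)$ vanishes at $(x,\xi)\in T^*X$ exactly when $\langle\xi,v(x)\rangle=s(x)$. We obtain a morphism
$$f:\widehat\Lambda\to\mathbb P((V\oplus W)^*)\times\operatorname{Gr}(V).$$

The equations (1.3) describe the preimage of a generic $GL(V\oplus W)\times GL(V)$-translate of a product $\Pi\times\Sigma$. Here $\Pi$ is a linear subspace of codimension $n-i$, and $\Sigma$ is the special Schubert variety representing $c_i$ of the tautological quotient.

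By Kleiman's transversality theorem [11], this preimage is finite and reduced. It avoids $\widehat\Lambda\setminus\Lambda_{sm}$ and the preimage of the singular locus of the translate. Its cardinality is therefore the degree of $f^*[\Pi\times\Sigma]$, which is the stated integral. ∎

If $\mathcal L$ is ample, then $\mathcal L^m$ is admissible for $m\gg0$. By Proposition 2.1, $\operatorname{gdeg}_i^{\mathcal L^m}(\Lambda;\mathcal V)$ is then a polynomial in $m$, with constant term

$$\operatorname{gdeg}_i(\Lambda;\mathcal V):=\int_{\widehat\Lambda}c_i(E)\,h^{n-i}.\tag{2.2}$$

This integer does not depend on $\overline X$, because the counts do not. It does not depend on $\mathcal L$, because the integral does not. If $\mathcal V$ is globally generated, it is itself the count for $\mathcal L=\mathcal O$. We extend it to cycles by linearity.

**(2.3) Proposition.** *(a) For every admissible $\mathcal L$,*
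$$\sum_i(-1)^i\operatorname{gdeg}_i(\Lambda;\mathcal V)=\sum_i(-1)^i\operatorname{gdeg}^{\mathcal L}_i(\Lambda;\mathcal V)=(\overline\Lambda,[\overline X])_{E^*},$$
*the intersection number of $\overline\Lambda$ with the zero section.*

*(b) If $\mathcal V$ is nef, then $\operatorname{gdeg}_i(\Lambda;\mathcal V)\ge0$.*

*Proof:* (a) The zero section of $E^*$ is the zero scheme in $\mathbb P$ of the composite $\mathcal O(-1)\to E^*\oplus\mathcal O\to E^*$. So the intersection number is $\int_{\widehat\Lambda}c_n(E^*\otimes\mathcal O(1))$. For any line bundle $\mathcal L$, including the trivial one,
$$c_n(E^*\otimes\mathcal O(1))=c_n\big((E\otimes\mathcal L)^*\otimes\mathcal O(1)\otimes\mathcal L\big)=\sum_i(-1)^ic_i(E\otimes\mathcal L)(h+l)^{n-i}.$$

(b) Quotients of nef bundles are nef, so $E$ and $h$ are nef. Let $h'$ be an ample class on $\mathbb P$ and $\varepsilon>0$ a rational number. Then $(h+\varepsilon h')^{n-i}\cap[\widehat\Lambda]$ is represented by an effective rational $i$-cycle. The class $c_i$ of a nef bundle has nonnegative degree on such a cycle [12, Theorem 8.2.1]. Now let $\varepsilon\to0$. ∎

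## 3. Logarithmic vector fields on fiber bundles

We use the following result [21, Theorem 1.6]. It is stated there for perverse sheaves and extends to complexes by additivity.

**(3.1) Theorem (Wu–Zhou).** *Let $\overline X$ be smooth and projective, and let $D=\overline X\setminus X$ be a normal crossings divisor. Then $\chi(X,\mathfrak F)$ is the intersection number, in the total space of $\Omega^1_{\overline X}(\log D)$, of the zero section with the closure of $CC(\mathfrak F)$.*

We therefore look for systems with $E=T_{\overline X}(-\log D)$. Let $Y$ be a homogeneous space of a connected linear group $P$. Following [4], call a smooth equivariant compactification $\overline Y$ *log homogeneous* if its boundary $D$ has normal crossings and $\mathfrak p=\operatorname{Lie}P$ generates $T_{\overline Y}(-\log D)$. By Bien and Brion [1], one exists when $P$ is reductive and $Y$ is spherical, that is, when a Borel subgroup has an open orbit.

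We need the same fact for some nonreductive groups. This question was raised in [4], and log homogeneous embeddings for such groups are characterized by Pezzini [16]. The next lemma is only a tool here. We include a direct proof and claim no priority for it.

**(3.2) Lemma.** *Suppose that $P$ contains a connected reductive subgroup $M$ such that a Borel subgroup of $M$ has an open orbit in $Y$. Then $Y$ has a log homogeneous compactification with a simple normal crossings boundary and a $P$-linearized ample line bundle.*

*Proof:* We first show that every formal arc $\gamma\in Y(\mathbb C((t)))$ satisfies

$$t\gamma'(t)\in\sum_{v\in\mathfrak p}\mathbb C[[t]]\cdot v(\gamma(t)).\tag{3.3}$$

This property is unchanged if $\gamma$ is translated by an element of $P$. Since $P$ is transitive, we may assume that $\gamma$ lies in the open $M$-orbit $Y_0$. Then $\gamma$ extends to a map from $\operatorname{Spec}\mathbb C[[t]]$ to a compactification of $Y_0$ that is log homogeneous under $M$. We have $tz'/z\in\mathbb C[[t]]$ for every nonzero series $z$. Hence $t\gamma'$ is a section of the pulled back logarithmic tangent bundle. That bundle is generated by $\operatorname{Lie}M$, which proves (3.3).

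Embed $Y$ equivariantly in a projective space. Close up the graph of the Gauss map $Y\to\operatorname{Gr}(\mathfrak p)$, and take an equivariant log resolution by blowing up invariant centers outside $Y$. This gives a smooth $\overline Y$ with a linearized ample bundle and a simple normal crossings boundary $D$. It also gives a quotient bundle $E$ of $\mathfrak p\otimes\mathcal O$ extending $T_Y$.

The action map $\mathfrak p\otimes\mathcal O\to T_{\overline Y}(-\log D)$ kills the kernel of this quotient over $Y$, hence everywhere. So it induces $\iota:E\to T_{\overline Y}(-\log D)$, an isomorphism over $Y$. We claim that $\iota$ is an isomorphism.

If not, $\det\iota$ vanishes along a component of $D$. Near a general point of this component choose coordinates in which $D=\{z_1=0\}$. There is then a local form
$$\omega=f_1\frac{dz_1}{z_1}+\sum_{k\ge2}f_k\,dz_k$$
with not all $f_k$ divisible by $z_1$, such that $\omega(v)\in z_1\mathcal O$ for all $v\in\mathfrak p$. By (3.3), $\omega(t\gamma')$ is divisible by $z_1(\gamma(t))$ for every arc centered in this chart.

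For $\gamma=(t,a)$, with $a$ constant, this gives $f_1(0,a)=0$. So $z_1$ divides $f_1$. For $\gamma=(t^2,a+te_k)$, where $e_k$ is the coordinate vector of $z_k$, it says that $2f_1(\gamma)+tf_k(\gamma)$ is divisible by $t^2$. Hence $f_k(0,a)=0$. Thus $z_1$ divides all the $f_k$, a contradiction. ∎

Now let $\mathcal P\to Q$ be a principal $P$-bundle over a smooth projective variety. Put $X=\mathcal P\times^PY$, with projection $\alpha:X\to Q$. Differentiating $\mathcal P\times Y\to X$ along $\mathcal P$ makes the Atiyah bundle $\mathcal V=T_{\mathcal P}/P$ a system of vector fields on $X$.

**(3.4) Proposition.** *If $P$ and $Y$ satisfy the hypothesis of Lemma 3.2, then for every bounded constructible complex $\mathfrak F$ on $X$,*
$$\chi(X,\mathfrak F)=\sum_\nu n_\nu\sum_i(-1)^i\operatorname{gdeg}_i(\Lambda_\nu;\mathcal V).$$
*The same holds with $\operatorname{gdeg}_i^{\mathcal L}$ for any admissible $\mathcal L$.*

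*Proof:* Take $\overline Y$ from Lemma 3.2 and put $\overline X=\mathcal P\times^P\overline Y$. The linearized ample bundle descends to a relatively ample one, so $\overline X$ is a smooth projective variety. Its boundary $D$ has simple normal crossings, since the connected group $P$ preserves each boundary component of $\overline Y$.

In an étale local trivialization of $\mathcal P$ we have $\mathcal V=T_Q\oplus(\mathfrak p\otimes\mathcal O)$, acting factorwise on $Q\times\overline Y$. So the pullback of $\mathcal V$ surjects onto $T_{\overline X}(-\log D)$. Thus $\Gamma$ extends to $\overline X$, with $E=T_{\overline X}(-\log D)$. Apply Theorem 3.1 and Proposition 2.3(a). ∎

In particular, on a spherical homogeneous space of a reductive group $G$ the formula holds with $V=\mathfrak g$, and there is no need to pass to $G/S$.

## 4. Proof of Theorem 1.4 for linear groups

Let $U$ be a unipotent group, identified with its Lie algebra $\mathfrak u$ by the exponential map. Let $\mathfrak u=\mathfrak u_1\supset\mathfrak u_2\supset\cdots$ be the lower central series. Choose linear coordinates $x_1,\dots,x_r$ and weights $d_j\ge1$ such that $\mathfrak u_{k+1}$ is cut out by the $x_j$ with $d_j\le k$. The filtration of $\mathbb C[U]$ by weighted degree does not depend on this choice.

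The endomorphisms of the variety $U$ that preserve this filtration are the tuples of polynomials of weighted degrees at most $d_1,\dots,d_r$. They form an affine algebraic monoid. Let $\operatorname{Aff}(U)$ be the identity component of its group of units. It is a linear algebraic group, equal to the usual affine group when $U$ is commutative.

**(4.1) Lemma.** *The group $\operatorname{Aff}(U)$ contains the torus that scales the $x_j$, all left translations, and every connected group of automorphisms of the group $U$.*

*Proof:* The assertion about the torus is clear. Group automorphisms act linearly on $\mathfrak u$ and preserve each $\mathfrak u_k$.

A bracket of basis vectors of total weight greater than $d_j$ lies in $\mathfrak u_{d_j+1}$. By the Campbell–Hausdorff formula, $x_j(\log(e^ae^x))$ therefore has weighted degree at most $d_j$ in $x$. So left translations preserve the filtration. They form a connected group. ∎

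For a connected reductive group $R$ put

$$Y=U\times R,\qquad P=\operatorname{Aff}(U)\times R\times R,\tag{4.2}$$

where $R\times R$ acts on $R$ by left and right translations.

**(4.3) Corollary.** *The space $Y$ is homogeneous under $P$ and satisfies the hypothesis of Lemma 3.2.*

*Proof:* Transitivity follows from Lemma 4.1. Take $M=(\mathbb C^*)^r\times R\times R$. The torus has an open orbit in $U$. A Borel subgroup of $R\times R$ has an open orbit in $R$, by the Bruhat decomposition. ∎

Let $G=U\rtimes R$ be a Levi decomposition, and identify $G$ with $Y$ by multiplication. Proposition 3.4, with $Q$ a point and $V=\mathfrak p$, gives the formula of Theorem 1.4 for every choice of $R$. The degrees are numbers of points, hence nonnegative.

It remains to remove the choice of $R$. All Levi subgroups are conjugate under $U$. Replacing $R$ by $uRu^{-1}$ has the same effect as replacing $\Lambda$ by $u^{-1}\Lambda u$. The closures of these varieties in $\mathbb P$ form a flat family over a dense open subset of $U$, and on this subset the integrals (2.2) are constant. Their values there are the numbers $\operatorname{gdeg}_i(\Lambda)$ of Section 1, and they depend only on $G$ and $\Lambda$.

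**(4.4) Example.** Let $G=SL_2$, let $Z\cong\mathbb C$ be the upper unipotent subgroup, and let $\Lambda=T^*_ZG$. Identify $\mathfrak g^*$ with $\mathfrak g$. The left and right trivializations map $\Lambda$ birationally onto the linear space of pairs of upper triangular matrices in $\mathfrak g$ with equal diagonals. So $\operatorname{gdeg}_0=1$.

The determinant of three generic fields from $V$ restricts to a quadratic polynomial on $Z$. Over each of its roots (1.3) has one solution, so $\operatorname{gdeg}_1=2$. The remaining degrees vanish because $\dim Z=1$. We get $\chi(G,\mathbb C_Z[1])=1-2=-1$, whereas $\operatorname{gdeg}(\Lambda)=0$.

## 5. Proof of Theorems 1.4 and 1.6 in general

Let $G$ be connected and $S\subset G$ a torus. Choose a Levi subgroup $R_0\subset G_{\rm aff}$ containing $S$. The centralizer $R_1$ of $S$ in $R_0$ is a Levi factor of a parabolic subgroup $K_0\subset R_0$. Let $K$ be the product of $K_0$ and the unipotent radical of $G_{\rm aff}$. Then $K=U\rtimes R_1$ with $U$ unipotent. Put
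$$R=R_1/S,\qquad Q=G/K.$$
The variety $Q$ is a bundle of flag varieties over $A=G/G_{\rm aff}$, so it is complete. Homogeneous spaces are quasi-projective [5], so $Q$ is projective.

Define $Y$ and $P$ by (4.2). Multiplication identifies $Y$ with $K/S$, and the action of $K$ becomes
$$u_1r_1\cdot(u,r)=(u_1\,r_1ur_1^{-1},\ \bar r_1r),$$
where $\bar r_1$ is the image of $r_1$ in $R$. By Lemma 4.1, this action comes from a homomorphism $K\to P$. For the principal $P$-bundle $\mathcal P=G\times^KP$ over $Q$ we have

$$\mathcal P\times^PY=G\times^K(K/S)=G/S.\tag{5.1}$$

We define the Gaussian degrees on $G/S$ by $\operatorname{gdeg}_i(\Lambda)=\operatorname{gdeg}_i(\Lambda;\mathcal V)$, where $\mathcal V$ is the Atiyah bundle of $\mathcal P$. By Corollary 4.3, Proposition 3.4 applies to them.

*Proof of Theorem 1.4:* Take $S=1$, so that $K=G_{\rm aff}$ and $Q=A$. Proposition 3.4 gives the formula. The only choice made is the Levi subgroup, and we take it general as in Section 4.

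The group $G$ acts on $\mathcal P$, covering the translations of $A$. So $\mathcal V$ is isomorphic to all its translates. Such a bundle is an iterated extension of line bundles from $\operatorname{Pic}^0(A)$, see [15, Theorem 4.17]. It is therefore nef, and Proposition 2.3(b) gives $\operatorname{gdeg}_i\ge0$.

If $G$ is semiabelian, then $U=1$, the group $R$ is a torus, and $\mathcal P=G\times R$. The bundle $\mathcal V$ is trivial, and its sections give exactly the invariant vector fields on $G$. So $\operatorname{gdeg}_0=\operatorname{gdeg}$ and the other degrees vanish. ∎

*Proof of Theorem 1.6:* Let $S$ be a maximal torus of $H$ and put $d=\dim H/S$. The map $\pi$ is smooth of relative dimension $d$, so $CC(\pi^*\mathfrak F[d])=\pi^*CC(\mathfrak F)$. It is also a locally trivial fibration in the classical topology, with fiber $H/S$. Hence
$$\chi(G/S,\pi^*\mathfrak F[d])=(-1)^d\chi(H/S)\,\chi(X,\mathfrak F).$$
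Apply Proposition 3.4 to the left side. ∎

By Proposition 2.3(a), both theorems remain true with the actual solution counts $\operatorname{gdeg}_i^{\mathcal L}$, for any admissible $\mathcal L$ on $Q$. For $S\ne1$ we do not assert that the constant terms are nonnegative.

## 6. Proof of Theorem 1.7

Choose a smooth projective equivariant compactification $j:X\hookrightarrow\overline X$ whose boundary $D$ is a divisor [5]. Let $\mathcal A=\mathcal O_{\overline X}\otimes\mathcal U(\mathfrak g)$ be the sheaf of algebras in which $[v,f]=v(f)$ for $v\in\mathfrak g$ and $f\in\mathcal O$. It is filtered by the sheaves $F_k\mathcal A=\mathcal O\otimes\mathcal U_k$. It maps to $\mathcal D_{\overline X}$, and over $X$ this map is surjective on each step of the filtration.

A coherent $\mathcal A$-module $\mathcal N$ with a good filtration has a characteristic variety
$$\operatorname{Ch}(\mathcal N)=\operatorname{supp}\operatorname{gr}\mathcal N\subset\overline X\times\mathfrak g^*.$$
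Suppose that its dimension is at most $n$. Push forward the $n$-dimensional cycle of $\operatorname{gr}\mathcal N$ by the projection $q$ to $\mathfrak g^*$, and let $\delta(\mathcal N)$ be the degree of the resulting conic cycle.

**(6.1) Lemma.** *In this situation $e(H^0(\overline X,\mathcal N))=\delta(\mathcal N)$, and $e(H^p(\overline X,\mathcal N))=0$ for $p>0$.*

*Proof:* The graded $\operatorname{Sym}(\mathfrak g)$-module $H^p(\overline X,\operatorname{gr}\mathcal N)$ is the module of sections of the coherent sheaf $R^pq_*\operatorname{gr}\mathcal N$. For $p>0$ this sheaf is supported where $\operatorname{Ch}(\mathcal N)\to\mathfrak g^*$ has fibers of positive dimension. That locus has dimension less than $n$. Writing $h^p=\dim H^p$, we get
$$\sum_{m\le k}h^0(\operatorname{gr}_m\mathcal N)=\delta(\mathcal N)\frac{k^n}{n!}+O(k^{n-1}),\qquad \sum_{m\le k}h^p(\operatorname{gr}_m\mathcal N)=O(k^{n-1})\quad(p>0).$$
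It follows that $h^p(F_k\mathcal N)=O(k^{n-1})$ for $p>0$. Additivity of the coherent Euler characteristic then gives
$$h^0(F_k\mathcal N)=\delta(\mathcal N)\frac{k^n}{n!}+O(k^{n-1}).$$

It remains to check that the images of the spaces $H^p(F_k\mathcal N)$ form a good filtration of $H^p(\mathcal N)$. Put $B^p=\bigoplus_kH^p(F_k\mathcal N)$. This is a graded module, bounded below, over the Rees algebra $\bigoplus_k\mathcal U_k\hbar^k$. The quotient $B^p/\hbar B^p$ embeds in $H^p(\operatorname{gr}\mathcal N)$, so it is finitely generated. By the graded Nakayama lemma $B^p$ is finitely generated, as required. ∎

Choose a coherent $\mathcal O$-submodule $\mathcal N_0\subset j_*\mathcal M$ whose restriction to $X$ generates $\mathcal M$. Put $\mathcal N=\mathcal A\mathcal N_0$ and $F_k\mathcal N=F_k\mathcal A\cdot\mathcal N_0$. Over $X$ this is a good filtration of $\mathcal M$. So over $X$ the cycle of $\operatorname{gr}\mathcal N$ is $\sum n_\nu[\Lambda_\nu]$, under the embedding $T^*X\subset X\times\mathfrak g^*$.

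We claim that $\dim\operatorname{Ch}(\mathcal N)\le n$. Consider a filtered algebra whose associated graded algebra is commutative and finitely generated. The Gelfand–Kirillov dimension of a finitely generated module over it equals the dimension of the characteristic variety [14]. Apply this to $\mathcal A$ and to $\mathcal D_{\overline X}$ on an affine open set. The growth of $\mathcal N$ over $\mathcal A$ is bounded by that of the holonomic module $j_*\mathcal M$ over $\mathcal D_{\overline X}$, which proves the claim.

Since $\mathfrak g$ preserves $\mathcal O(mD)$, each $\mathcal N(mD)\subset j_*\mathcal M$ is an $\mathcal A$-submodule. It has a good filtration with associated graded module $\operatorname{gr}\mathcal N\otimes\mathcal O(mD)$. So $\delta(\mathcal N(mD))=\delta(\mathcal N)$. These submodules exhaust $j_*\mathcal M$, and $j$ is affine. Hence
$$H^p(X,\mathcal M)=\varinjlim_mH^p(\overline X,\mathcal N(mD)),$$
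with injective transition maps for $p=0$. Every finite-dimensional subspace of the limit lifts to some term. Lemma 6.1 therefore gives
$$e(H^0(X,\mathcal M))=\delta(\mathcal N),\qquad e(H^p(X,\mathcal M))=0\quad(p>0).$$

The closure of $\Lambda_\nu$ contributes to $\delta(\mathcal N)$, with weight $n_\nu$, the number of its points over a generic affine subspace of codimension $n$ in $\mathfrak g^*$. This number is $\operatorname{gdeg}_0(\Lambda_\nu;\mathfrak g)$. The other $n$-dimensional components of $\operatorname{Ch}(\mathcal N)$ lie over $D$ and contribute nonnegatively. This proves the inequality of Theorem 1.7.

For regular $\mathcal M$ we show that there are no such components. Let $\varphi:Z\to T$ be a submersion of complex manifolds and $C\subset Z$ an irreducible closed subvariety. Over the open part of $C_{sm}$ where $\varphi|_C$ has maximal rank, take the conormal bundles of the fibers of $\varphi|_C$ inside the fibers of $\varphi$. The closure of their union in $T^*(Z/T)$ is the *relative conormal space* $T^*_C(Z/T)$.

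**(6.2) Theorem (Sabbah).** *Let $\mathcal M'$ be a regular holonomic $\mathcal D_Z$-module with characteristic variety $\bigcup_aT^*_{C_a}Z$. Let $\mathcal N'\subset\mathcal M'$ be a coherent $\mathcal D_{Z/T}$-submodule generating $\mathcal M'$. Then the relative characteristic variety of $\mathcal N'$ is contained in $\bigcup_aT^*_{C_a}(Z/T)$.*

This is [17, Théorème 3.2]; its proof is reviewed in the appendix to [20]. Our use of it is modeled on the treatment of $\mathcal D[s]f^s$ by Briançon, Maisonobe and Merle [3].

Take $Z=G\times\overline X$, $T=\overline X$ and $\varphi(g,x)=g^{-1}x$. The fibers of $\varphi$ are the orbits of the diagonal action of $G$. The vector fields of this action identify $T^*(Z/T)$ with $Z\times\mathfrak g^*$. Consider the modules
$$\mathcal N'=\mathcal O_G\boxtimes\mathcal N\ \subset\ \mathcal M'=\mathcal O_G\boxtimes(\mathcal D_{\overline X}\mathcal N).$$
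The module $\mathcal M'$ is regular holonomic, because $j_*\mathcal M$ is. Its characteristic variety is a union of conormal varieties to subvarieties $C_a=G\times X_a$, with $X_a\subset\overline X$ irreducible.

The diagonal field of $v\in\mathfrak g$ acts by $f\otimes m\mapsto v(f)\otimes m+f\otimes vm$. The first term does not raise the filtration $\mathcal O_G\boxtimes F_k\mathcal N$. So this is a good filtration of $\mathcal N'$ over $\mathcal D_{Z/T}$, and the relative characteristic variety is $G\times\operatorname{Ch}(\mathcal N)$.

The fibers of $\varphi$ have dimension $\dim G$, and $\varphi(C_a)=GX_a$. So $T^*_{C_a}(Z/T)$ is irreducible of dimension $\dim G+\dim GX_a$. This is at most $\dim G+n$, and it is smaller if $X_a\subset D$.

Now let $\Xi$ be an $n$-dimensional component of $\operatorname{Ch}(\mathcal N)$. By Theorem 6.2, applied to the analytifications, $G\times\Xi$ lies in some $T^*_{C_a}(Z/T)$. Comparing dimensions, we see that the two are equal and that $X_a\not\subset D$. So $\Xi$ does not lie over $D$. Theorem 1.7 is proved. ∎

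**(6.3) Remark.** Let $G$ be semiabelian, so that $\mathcal U(\mathfrak g)=\mathbb C[\mathfrak g^*]$, and let $\mathfrak F$ and $\mathcal M$ be as in Corollary 1.8. For $\gamma\in\mathfrak g^*$, twist $\mathcal M$ by the connection $d-\omega_\gamma$, where $\omega_\gamma$ is the invariant form of $\gamma$. This connection is regular. So the twist tensors $\mathfrak F$ with a rank one local system and preserves $\chi$.

The twisted de Rham complex is the Koszul complex of the operators $v-\gamma(v)$. The modules $H^p(G,\mathcal M)$ are countably generated. For very general $\gamma$, the torsion modules among them therefore have no Koszul homology. The Koszul homology of $H^0(G,\mathcal M)$ lies in degree zero and has dimension equal to the rank. Hence $\chi(G,\mathfrak F)=\operatorname{rank}H^0(G,\mathcal M)$, and Corollary 1.8 becomes (1.2).

## 7. The affine plane

The formulas above compute $\chi(X,\mathfrak F)$ by counting isolated intersections of $CC(\mathfrak F)$ with general members of finitely many algebraic families of $n$-dimensional cycles in $T^*X$. One might hope for such families on every smooth variety, depending on the variety alone. They would then be stable under $\operatorname{Aut}(X)$. This is impossible already for $X=\mathbb C^2$.

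**(7.1) Proposition.** *Let $C\subset T^*\mathbb C^2=\mathbb C^4$ be an irreducible closed surface whose images under $\operatorname{Aut}(\mathbb C^2)$ have bounded degree. Then $C$ is the zero section or a cotangent fiber.*

The conormal bundle of a line $Z$ has no isolated intersection with any of these surfaces, while $\chi(\mathbb C^2,\mathbb C_Z[1])=-1$. So no invariant counting formula exists.

*Proof:* Suppose that $C$ is neither, and let $b$ bound the degrees. Write covectors as $\xi\,dx+\eta\,dy$. After a general linear change of coordinates, $x$ is nonconstant on $C$ and $\eta$ is not identically zero on $C$. Choose $N$ points of $C$ with distinct coordinates $x_1,\dots,x_N$ and with $\eta\ne0$.

The automorphism $(x,y)\mapsto(x,y+f(x))$ acts by
$$(x,y,\xi,\eta)\mapsto(x,\ y+f(x),\ \xi-f'(x)\eta,\ \eta).$$
By Hermite interpolation, the new $y$- and $\xi$-coordinates of the $N$ points can be prescribed arbitrarily.

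A nonzero polynomial in $x,y,\xi$ of degree at most $b$ vanishes identically on at most $b$ of the planes $x=x_k$. Take $N\ge b+\binom{b+3}3$. We can then prescribe the points one at a time, each imposing a new linear condition, until no such polynomial vanishes at all of them. But every surface of degree at most $b$ in $\mathbb C^4$ satisfies a nonzero equation of degree at most $b$ in $x,y,\xi$. This is a contradiction. ∎
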